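\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\iS}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbf E}
\newcommand{\M}{\mathbf M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\df}{\overline\delta}
\newcommand{\Df}{\overline\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}[1]{\langle #1\rangle}

\begin{document}

\title{The gaps between intersectivity and the Delsarte and Tur\'an constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matolcsi and Ruzsa attached six quantities to a symmetric subset of a finite Abelian group, and asked whether any of them can be bounded in terms of a smaller one. We decide this for every pair. In every group of large order $q$ we also find the exact power of $q$ by which each link of the chain $\delta\le\lambda^-\le\lambda\le\lambda^+\le\df$ can be stretched. In particular, the largest ratio of the Tur\'an constant to the Delsarte constant is $q^{1/2-o(1)}$.
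\end{abstract}

\maketitle

\section{Introduction}

This paper is about what is lost when a set with forbidden differences is estimated by positive exponential sums. Matolcsi and Ruzsa \cite{MR} arranged the relevant quantities in a chain of inequalities, and we study how far apart its members can be. We begin with their notation.

\begin{Def}
Let $G$ be a commutative group of order $q$. A set $A\subset G$ is \emph{standard} if $0\in A=-A$. Its \emph{standard complement} is $A'=(G\setminus A)\cup\{0\}$. A set $B$ \emph{avoids} $A$ if $(B-B)\cap A=\{0\}$. Let $\Delta(A)$ be the largest size of such a set, and put
\[ \Df(A)=\Delta(A'),\qquad \delta(A)=\Delta(A)/q,\qquad \df(A)=1/\Df(A). \]
\end{Def}

We write $\hat f(\gamma)=\sum_x\gamma(x)f(x)$ for a character $\gamma$, and $\1$ for the principal character. A real function is \emph{positive definite} if $\hat f\ge0$.

\begin{Def}
Among the real functions $f\not\equiv0$, let $\iS(A)$ consist of those that vanish off $A$, and $\iS^-(A)$ of those that are $\le0$ off $A$. Requiring also $f\ge0$ on $A$ gives the classes $\iS^+(A)$ and $\iS^\pm(A)$, respectively. The minima of $f(0)/\hat f(\1)$ over the positive definite members of these four classes are $\lambda(A)$ (the \emph{Tur\'an constant}), $\lambda^-(A)$ (the \emph{Delsarte constant}), $\lambda^+(A)$ and $\lambda^\pm(A)$.
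\end{Def}

Theorems 1.4 and 4.2 of \cite{MR} state that
\begin{gather}
1/q\le\delta(A)\le\lambda^-(A)\le\left\{\begin{matrix}\lambda(A)\\ \lambda^\pm(A)\end{matrix}\right\}\le\lambda^+(A)\le\df(A)\le1,\label{basic}\\
\delta(A)\df(A')=\lambda(A)\lambda(A')=\lambda^-(A)\lambda^+(A')=\lambda^\pm(A)\lambda^\pm(A')=1/q.\label{dual}
\end{gather}
Problem 1.5 of that paper asks whether $\lambda^-$ must tend to $0$ with $\delta$, and whether $\lambda$ must tend to $0$ with $\lambda^-$. The same is then asked for all other pairs. The partial answer given there, Theorem 1.6, consists of three examples:
\begin{itemize}
\item $\df=1/2$ and $\lambda^+\ll q^{-1/6}(\log q)^{1/2}$, when $3\nmid q$;
\item $\lambda^\pm>1/2-\eps$ and $\lambda<\eps$, in $\Z_2^n$;
\item $\lambda^+>1/2-\eps$ and $\delta<\eps$, in some cyclic groups (after Bourgain \cite{Bo}).
\end{itemize}

Some reverse inequalities do hold. The following ones are known in the language of graphs \cite{Ba}.

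\begin{Th}\label{square}
Every standard set satisfies $\lambda(A)^2\le\lambda^-(A)$ and $\lambda^+(A)\le q\lambda(A)^2$.
\end{Th}

Our main result gives separations with optimal exponents, with no assumption on the group.

\begin{Th}\label{main}
For every $\eps>0$ there is a $c>0$ such that every commutative group of order $q>q_0(\eps)$ contains a standard set $A$ of each of the following kinds.

(a) $\df(A)\ge c$ and $\lambda^+(A)\le q^{-1+\eps}$.

(b) $\lambda^\pm(A)\ge c$ and $\lambda(A)\le q^{-1/2+\eps}$.

(c) $\lambda^\pm(A)\ge c$ and $\delta(A)\le q^{-1+\eps}$.

(d) $\lambda^-(A)\ge1/64$ and $\delta(A)\le\eps$.
\end{Th}

The exponents in (a) and (c) are best possible by \eqref{basic}, and the one in (b) by Theorem \ref{square}.

\begin{Cor}\label{answer}
(a) Let $\varphi,\psi$ be two of the six functionals. A universal bound $\psi\le f(\varphi)$ with $f(x)\to0$ as $x\to0$ exists if and only if either $\psi\le\varphi$ is part of \eqref{basic}, or $\psi=\lambda$ and $\varphi\in\{\lambda^-,\lambda^\pm\}$. In the last two cases $f(x)=x^{1/2}$ works, and no higher power does.

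(b) In every group of order $q$, the maxima over standard sets of
\[ \lambda^-/\delta,\qquad \lambda/\lambda^-,\qquad \lambda^+/\lambda,\qquad \df/\lambda^+ \]
are $q^{1-o(1)}$, $q^{1/2-o(1)}$, $q^{1/2-o(1)}$ and $q^{1-o(1)}$, respectively.
\end{Cor}

In cyclic groups we can keep the constant $1/2$ of the original examples. Part (b) below is the extension to cyclic groups hoped for in \cite{MR}.

\begin{Th}\label{cyclic}
Let $\eps>0$ and $q>q_0(\eps)$. The group $\Z_q$ contains a standard set $A$ of each of the following kinds, where $c=c(\eps)>0$.

(a) $\df(A)=1/2$ and $\lambda^+(A)\ll q^{-1/3}$. This order of magnitude is optimal.

(b) $\lambda^\pm(A)>1/2-\eps$ and $\lambda(A)\le q^{-c}$.

(c) $\lambda^-(A)>1/2-\eps$ and $\delta(A)\le q^{-c/\log\log q}$.
\end{Th}

In dyadic groups parts (c) and (d) of Theorem \ref{main} can be merged.

\begin{Th}\label{dyadic}
For every $\eps>0$ and all large $m$ there is a standard set $A\subset\Z_2^m$ with $\lambda^-(A)\ge c(\eps)>0$ and $\delta(A)\le q^{-1+\eps}$.
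\end{Th}

In the Cayley graph of $A\setminus\{0\}$, the numbers $q\delta$, $q\lambda^-$ and $q\lambda$ are the independence number, Schrijver's $\vartheta'$ and Lov\'asz's $\vartheta$, while $1/\lambda^+$ is the vector chromatic number. Balla \cite{Ba} proved the second inequality of Theorem \ref{square} for all graphs. Theorem \ref{main}(b) shows that it is sharp up to a factor $q^{o(1)}$, and that $\vartheta/\vartheta'$ can be $q^{1/2-o(1)}$ for circulant graphs on $q$ vertices. The Hamming balls of \cite{MR}, treated there by a lemma of Samorodnitsky, give the exponent $0.188\ldots$. The gap between $\vartheta$ and $\vartheta'$ is also discussed by Narang and Tang \cite{NT}. We know of no earlier example with exponent $1/2$, even among general graphs.

For graphs without a group structure, separations of types (a) and (c) go back to Feige \cite{Fe} and to Feige, Langberg and Schechtman \cite{FLS}. The examples for (d) are the Frankl--R\"odl graphs, as used by Kleinberg and Goemans \cite{KG} and Charikar \cite{Ch}. Farhangi \cite{Fa} recently used a Frankl--R\"odl theorem to sharpen Bourgain's example in the integers, and that work is the closest to Theorem \ref{cyclic}(c). The exponent $1/3$ is due to Alon \cite{Al} in dyadic groups, and our proof of Theorem \ref{cyclic}(a) transplants a construction of Kopparty \cite{Ko}.

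We were unable to settle two quantitative questions.

\begin{Prob}
Is $\lambda^+(A)\le q^{1/2+o(1)}\lambda^-(A)$ always true? Does Theorem \ref{dyadic} hold in every group?
\end{Prob}

Theorem \ref{square} and the Corollary are proved in Section \ref{secsq}. Parts (b), (c), (d), (a) of Theorem \ref{main} occupy Sections \ref{sechalf}--\ref{secext}, in this order. The last two sections treat cyclic and dyadic groups. We write $L=\log q$ throughout.

\section{Squares and homomorphisms}\label{secsq}

Let $\M f=\hat f(\1)/q$ be the mean of $f$. A positive definite function is a nonnegative combination of characters, in which $\M f$ is the coefficient of $\1$. Hence it is even and $|f|\le f(0)$. Sums and products of such functions, and their compositions with homomorphisms $\pi$, are positive definite, and
\[ \M(fg)\ge\M f\,\M g,\qquad \M(f\circ\pi)\ge\M f. \]
We use \eqref{dual} in the following form: \emph{$\lambda^-(A)$, $\lambda(A)$ and $\lambda^\pm(A)$ are the maxima of $\M g/g(0)$ over the positive definite $g$ in $\iS^+(A')$, $\iS(A')$ and $\iS^\pm(A')$, respectively.}

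\begin{proof}[Proof of Theorem \ref{square}]
If $g\in\iS(A')$ is extremal, then $g^2\in\iS^+(A')$ and $\M(g^2)\ge(\M g)^2$. This is the first inequality. The second is the first one for $A'$, by \eqref{dual}.
\end{proof}

\begin{Lemma}\label{pull}
Let $A_0\subset G_0$ be standard, let $\pi_1,\dots,\pi_s:G\to G_0$ be homomorphisms, and put $A=\{0\}\cup\bigcup_i\pi_i^{-1}(A_0\setminus\{0\})$. Then $\lambda^-(A)\ge\lambda^-(A_0)^s$. If $B$ avoids $A$, then each $\pi_i(B)$ avoids $A_0$.
\end{Lemma}

\begin{proof}
Take an extremal $g_0\in\iS^+(A_0')$ and use $\prod_i g_0\circ\pi_i$. The last statement is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}, assuming Theorem \ref{main}]
The bounds claimed in (a) follow from Theorem \ref{square} and $\lambda^-\le\lambda^\pm$. The complement of the set in Theorem \ref{main}(b) has $\lambda^-\le\lambda^\pm\le1/(cq)$ and $\lambda\ge q^{-1/2-\eps}$, so the exponent $1/2$ cannot be raised.

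Parts (d), (a) and (b) of Theorem \ref{main} exclude all other pairs except $\varphi=\lambda^\pm$, $\psi=\lambda^+$. For this pair we follow \cite[Example 10.4]{MR}. Take $A$ from part (b) and an extremal $f\in\iS^-(A)$. The set $A_1=\{f>0\}\subset A$ satisfies $\lambda^\pm(A_1)\le\lambda^-(A)\le q^{-1/2+\eps}$ and $\lambda^+(A_1)\ge\lambda^+(A)\ge c$.

In (b), the upper bounds follow from \eqref{basic} and Theorem \ref{square}. The lower bounds come from the sets in Theorem \ref{main}(a), (b) and their complements.
\end{proof}

\section{Half-spaces}\label{sechalf}

We prove Theorem \ref{main}(b) in a uniform version.

\begin{Th}\label{half}
There are absolute constants $C,q_0$ such that, if $q>q_0$ and $L^{-1/3}\le\eps\le1/2$, then $G$ contains a standard set with
\[ \lambda^\pm(A)\ge e^{-C/\eps^2},\qquad \lambda(A)\le q^{-1/2+\eps}. \]
\end{Th}

The choice $\eps=L^{-1/3}$ shows that the two middle maxima in Corollary \ref{answer}(b) lie between $\sqrt q\,\exp(-C'L^{2/3})$ and $\sqrt q$.

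Our set will be the place where a random cosine sum is quite negative. We construct on it a signed function of mean about $1$ whose other Fourier coefficients show square-root cancellation. Put
\[ K=\lfloor\eps L/44\rfloor,\qquad Q=e^{11K}\le q^{\eps/4},\qquad w=\frac K{2L},\qquad r=2\lceil1/\eps\rceil. \]

\begin{Lemma}\label{gauss}
There are a real function $g$ on $\R$ and a complex measure $\nu$ such that $\psi(t):=1-g(t)=\int e^{i\theta t}\,d\nu(\theta)$ and
\begin{enumerate}
\item[(i)] $|g(t)|\le Q/q$ for $t\ge-\sqrt K$;
\item[(ii)] $|\nu|(\R)\le Q$, and $|\nu|(\{|\theta|>u\})\le Qe^{-wu^2/2}$ for $u>0$;
\item[(iii)] $\int\theta^ke^{-\theta^2/2}\,d\nu(\theta)=0$ for $0\le k\le K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\phi_v$ be the centred normal density of variance $v$. Fix $v=1+w\le2$, and let $Y$ have density $\phi_v$. Take the nodes $y_j=-2\sqrt K-j/\sqrt K$, $0\le j\le K$, with Lagrange basis polynomials $\ell_j$. Define
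\[ g(t)=\sum_jb_j\phi_w(t-y_j),\qquad b_j=\E\ell_j(Y)/\phi_v(y_j). \]
Since $|y_j|\le3\sqrt K$ and $\|Y\|_K\le\sqrt{2K}$, we have
\[ \sum_j\E|\ell_j(Y)|\le\sum_j\frac{(5\sqrt K)^KK^{K/2}}{j!\,(K-j)!}\le(10e)^K. \]
Also $1/\phi_v(y_j)\le4e^{9K/2}$, so $\sum|b_j|\le e^{10K}$. For large $q$ we have $1+e^{10K}/\sqrt{2\pi w}\le Q$. Now (i) follows from $e^{-K/(2w)}=1/q$. By Fourier inversion, $\nu$ is the unit mass at $0$ plus a density of modulus at most $e^{10K}e^{-w\theta^2/2}/(2\pi)$. This gives (ii).

Let $Z$ be standard normal. As $\sum_j\E\ell_j(Y)\,y_j^k=\E Y^k$ for $k\le K$, and $\E e^{sY/v}=e^{s^2/(2v)}$, we get
\[ \E g(Z+s)=\sum_jb_j\phi_v(s-y_j)=e^{-s^2/(2v)}\sum_j\E\ell_j(Y)\,e^{sy_j/v}=1+O(s^{K+1}) \]
as $s\to0$. Thus $\E\psi(Z+s)=\int e^{i\theta s}e^{-\theta^2/2}\,d\nu(\theta)$ has a zero of order greater than $K$ at $s=0$, which is (iii).
\end{proof}

With a large absolute constant $C_0$, put
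\[ \Theta=\sqrt{4rL/w},\qquad R=2\Theta q^{2r/K},\qquad N=\lceil C_0(rR)^6/L^2\rceil. \]
We have $L\le\Theta^2\ll L/\eps^2$ and $q^{2r/K}=e^{O(1/\eps^2)}$, so
\begin{equation}\label{NK}
N/K\le e^{O(1/\eps^2)}.
\end{equation}
Choose characters $\gamma_1,\dots,\gamma_N$ independently and uniformly. For a uniform character $\gamma$ and $x\ne0$, the variable $\re\gamma(x)$ has mean $0$ and variance $\sigma(x)^2\in\{1/2,1\}$. It is uncorrelated with $\re\gamma(y)$ unless $y=\pm x$. Put
\[ S(x)=\sum_{i=1}^N\re\gamma_i(x),\qquad T(x)=\frac{S(x)}{\sigma(x)\sqrt N}\quad(x\ne0). \]

\begin{Lemma}\label{moment}
If $x_1,\dots,x_r\ne0$ and $x_1\ne\pm x_j$ for all $j\ge2$, then
\[ \Bigl|\E\prod_{j=1}^r\psi(T(x_j))\Bigr|\le Q^rq^{-r}. \]
\end{Lemma}

\begin{proof}
The expectation is $\int\Phi\,d\nu(\theta_1)\cdots d\nu(\theta_r)$, where
\[ \Phi=\bigl(\E e^{iW/\sqrt N}\bigr)^N,\qquad W=\sum_j\theta_j\frac{\re\gamma(x_j)}{\sigma(x_j)}. \]
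For real arguments $|\Phi|\le1$. By (ii), the region where $|\theta_j|>\Theta$ for some $j\ge2$ contributes at most $rQ^rq^{-2r}$.

Fix $\theta_2,\dots,\theta_r\in[-\Theta,\Theta]$, and let $\theta_1$ be complex with $|\theta_1|\le R$. Then $|W|/\sqrt N\le2rR/\sqrt N\le2/\sqrt{C_0}$, and Taylor's formula gives
\[ \Phi=\exp\bigl(-\E W^2/2+O((rR)^3/\sqrt N)\bigr). \]
The error term is at most $L$ in modulus if $C_0$ is large. By the assumption on $x_1$, the number $\E W^2-\theta_1^2$ is real and nonnegative. So the entire function $H(\theta_1)=e^{\theta_1^2/2}\Phi$ satisfies $|H|\le q$ on $|\theta_1|\le R$, and its $k$-th Taylor coefficient is at most $qR^{-k}$ in modulus.

Let $P$ be its Taylor polynomial of degree $K$. For real $\theta_1$ we have
\begin{align*}
|H-P|&\le q(\Theta/R)^K\le q^{1-2r}&&\text{if }|\theta_1|\le\Theta,\\
|P|&\le q(1+|\theta_1|/R)^K\le qe^{\theta_1^2/2}&&\text{if }|\theta_1|>\Theta,
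\end{align*}
the latter because $R\Theta\ge2K$. By (iii), $e^{-\theta_1^2/2}P$ has integral $0$ with respect to $\nu$. Subtracting it from $\Phi$ and using (ii), we obtain
\[ \Bigl|\int\Phi\,d\nu(\theta_1)\Bigr|\le Qq^{1-2r}+(1+q)Qq^{-2r}\le3Qq^{1-2r}. \]
The total is at most $(3q+r)Q^rq^{-2r}\le Q^rq^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
For a character $\chi$, put $U_\chi=\sum_{x\ne0}\psi(T(x))\chi(x)$. This is real, since $T$ is even. Expand $\E U_\chi^r$. There are at most $r^rq^{r/2}$ tuples in which every entry equals another one up to sign, and each contributes at most $Q^r$. Lemma \ref{moment} applies to all other tuples. Hence $\sum_\chi\E U_\chi^r\le2q(rQ)^rq^{r/2}$. As $r$ is even, we can fix the $\gamma_i$ so that
\[ |U_\chi|\le D:=2rQq^{1/2+1/r}\qquad\text{for all }\chi. \]

Put $b=\sqrt{KN/2}$ and $A=\{0\}\cup\{x:S(x)<-b\}$. The function $S+b$ is positive definite and belongs to $\iS^\pm(A')$. So $\lambda^\pm(A)\ge b/(N+b)\ge e^{-C/\eps^2}$ by \eqref{NK}.

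Define $h\in\iS(A)$ by $h(0)=1+D+Q$ and $h(x)=g(T(x))$ for $x\in A\setminus\{0\}$. Then
\[ \hat h(\chi)=D+Q+\sum_{x\in G}\chi(x)-U_\chi-\sum_{x\notin A}g(T(x))\chi(x). \]
Off $A$ we have $T\ge-\sqrt K$, so the last sum is at most $Q$ in modulus by (i). Therefore $\hat h\ge0$ and $\hat h(\1)\ge q$. It follows that
\[ \lambda(A)\le2D/q\le4rq^{-1/2+3\eps/4}\le q^{-1/2+\eps}.\qedhere \]
\end{proof}

\section{Negative correlation}

In this section we prove Theorem \ref{main}(c). We may assume $\eps<1$. Let $\beta=c_0\eps^2$ with a small absolute constant $c_0$, and put
\[ J=\lceil1/\beta\rceil,\qquad r=21J,\qquad N=\lceil20L\rceil. \]
Choose $JN$ independent uniform characters $\gamma_{ji}$, and define
\[ v_j(x)=(\gamma_{ji}(x))_{i\le N}\in\mathbb C^N=\R^{2N},\qquad S_j(x)=\sum_i\re\gamma_{ji}(x). \]
Thus $\sk{v_j(x),v_j(y)}=S_j(x-y)$.

\begin{Lemma}\label{spread}
For large $q$ the characters can be chosen so that $S_j(x)\le N/2$ for all $j$ and all $x\ne0$, and every probability distribution $p$ on $G$ satisfies
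\begin{equation}\label{bias}
\sum_{j=1}^J\Bigl|\sum_xp(x)v_j(x)\Bigr|^2\le24L+JNr3^r\max_xp(x).
\end{equation}
\end{Lemma}

\begin{proof}
By Hoeffding's inequality, the first condition fails with probability at most $Jqe^{-N/8}=o(1)$.

Call $x_1,\dots,x_r$ dissociated if no nontrivial combination with coefficients $0,\pm1$ vanishes. For such a tuple we use Rudin's argument. Let $U$ be the real or imaginary part of $\sum_a\gamma(x_a)$. The inequality $e^{st}\le\cosh s+t\sinh s$ for $|t|\le1$ gives $\E e^{sU}\le(\cosh s)^r\le e^{rs^2/2}$. Averaging over a normal $s$ of variance $1/(2r)$ gives $\E e^{U^2/(4r)}\le\sqrt2$. By Cauchy--Schwarz, $\E\exp(|\sum_a\gamma(x_a)|^2/(8r))\le\sqrt2$. Markov's inequality now shows that
\begin{equation}\label{tuple}
\sum_j\Bigl|\frac1r\sum_av_j(x_a)\Bigr|^2\le24L
\end{equation}
fails with probability at most $e^{-3rL}2^{JN/2}\le q^{-2r}$. So we may assume \eqref{tuple} for all dissociated tuples.

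Finally, $r$ independent samples from $p$ fail to be dissociated with probability at most $r3^r\max p$. The left side of \eqref{tuple} never exceeds $JN$, so Jensen's inequality gives \eqref{bias}.
\end{proof}

\begin{Lemma}\label{neg}
If $q$ is large and $|B|\ge q^\eps$, then $S_j(x-y)\le-\beta N$ for some $j$ and some $x,y\in B$.
\end{Lemma}

\begin{proof}
Let $X$ be uniform on $B$. By \eqref{bias} there is a $j$ with $|\E v_j(X)|^2\le25L/J$. Write $v=v_j$, and let $Z$ be a standard Gaussian vector in $\R^{2N}$.

We first couple $X$ with $Z$. The points $v(x)$ are $\sqrt N$-separated. By Sudakov's inequality, every $B_1\subset B$ with $|B_1|\ge|B|/2$ satisfies
\[ \E\max_{x\in B_1}\sk{v(x),Z}\ge2\kappa,\qquad\text{where }\kappa=\sqrt{2c_1\eps NL} \]
and $c_1\in(0,1)$ is absolute. By Kantorovich duality, the maximum of $\E\sk{v(X),Z}$ over all couplings equals
\[ \inf_u\Bigl(\bar u+\E\max_{x\in B}\bigl(\sk{v(x),Z}-u(x)\bigr)\Bigr), \]
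where $u:B\to\R$ has minimum $0$ and mean $\bar u$. The expression in brackets is at least $\bar u$. It is also at least $2\kappa-\bar u$, as we see by taking $B_1=\{u\le2\bar u\}$. So some coupling has $\E\sk{v(X),Z}\ge\kappa$.

Let $p_x(z)$ be the conditional probability of $X=x$ given $Z=z$, and put $F=\sum_xp_xv(x)$. For a $\rho$-correlated copy $Z_\rho$ of $Z$, the Hermite expansion of $F$ gives
\[ \Phi(\rho):=\E\sk{F(Z),F(Z_\rho)}=\sum_{k\ge0}a_k\rho^k,\qquad a_k\ge0. \]
Here $a_0=|\E F|^2\le25L/J$, and
\[ a_1=\sum_{i,l}(\E F_iZ_l)^2\ge\frac{(\E\sk{F,Z})^2}{2N}\ge c_1\eps L. \]

Let $\mathcal T$ be the Ornstein--Uhlenbeck operator with correlation $2^{-1/2}$. Then $\Phi(1/2)=\E|\mathcal TF|^2$, and $\mathcal TF(z)$ is the mean of $v$ under the distribution $(\mathcal Tp_x(z))_{x\in B}$. Nelson's hypercontractive inequality gives $\|\mathcal Tp_x\|_2\le\|p_x\|_{3/2}\le|B|^{-2/3}$. Hence
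\[ \E\max_x\mathcal Tp_x\le\Bigl(\sum_x\|\mathcal Tp_x\|_2^2\Bigr)^{1/2}\le|B|^{-1/6}, \]
and \eqref{bias} yields $\Phi(1/2)\le25L$. With $\rho=c_1\eps/200$ and $c_0=c_1^2/20000$ we conclude that
\[ \Phi(-\rho)\le a_0-a_1\rho+4\rho^2\Phi(1/2)\le25\beta L-50\beta L\le-\beta N. \]
Since $\Phi(-\rho)$ is an average of numbers $S_j(x-y)$ with $x,y\in B$, the lemma follows.
\end{proof}

It remains to combine the $J$ sums into one function. We borrow the shape of a function used by Balister et al.\ \cite{BB}; see also \cite{NT}.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Put $s_j=S_j/N$, $u_j=s_j+\beta/2$, $\tau=2J/\beta$ and
\[ f=\sum_ju_j\prod_{i\ne j}e^{\tau s_i}. \]
This function is positive definite, $\M f\ge\beta/2$ and $f(0)\le2Je^{J\tau}$. It has the sign of $\sum_ju_je^{-\tau u_j}$. Each term of this sum is at most $1/\tau$, and a term with $s_j\le-\beta$ is at most $-\beta/2$. So $f<0$ wherever some $s_j\le-\beta$.

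Let $A=\{0\}\cup\{f<0\}$. Lemma \ref{neg} gives $\Delta(A)<q^\eps$. Since $f\in\iS^\pm(A')$, we have $\lambda^\pm(A)\ge\M f/f(0)\ge c(\eps)$.
\end{proof}

\section{Digits and cubes}

Call $e_1,\dots,e_n\in G$ \emph{$b$-free} if $\sum y_ie_i\ne0$ for every nonzero $y\in\Z^n$ with all $|y_i|<3b$. In $\Z_q$ the elements $e_i=(3b)^{i-1}$ are $b$-free when $(3b)^n\le q$.

\begin{Lemma}\label{digits}
Let $e_1,\dots,e_n$ be $b$-free.

(a) Let $f_0$ be positive definite on $\Z_b^n$. Put
\[ f\Bigl(\sum y_ie_i\Bigr)=f_0(y)\prod_i(1-|y_i|/b)\qquad(|y_i|<b), \]
and $f=0$ elsewhere. Then $f$ is positive definite, $f(0)=f_0(0)$ and $\hat f(\1)=\hat f_0(\1)$.

(b) For a standard $A_0\subset\Z_b^n$, the set $A=\{\sum y_ie_i:|y_i|<b,\ y\bmod b\in A_0\}$ satisfies $\lambda^+(A)\le\lambda^+(A_0)$ and $\Df(A)\le\Df(A_0)$.
\end{Lemma}

\begin{proof}
Expanding $f_0$ into characters expresses $\hat f$ as a nonnegative combination of products of Fej\'er kernels. The weights $1-|y|/b$ add up to $1$ in each residue class. This proves (a), and with it the first inequality of (b).

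Suppose $0\in B$ and $B-B\subset A$, so that each element of $B$ has a digit vector $y$. By $b$-freeness, the digit vector of a difference is the difference of the digit vectors. Its entries are less than $b$ in modulus, so it vanishes modulo $b$ only if it is zero. Thus reduction modulo $b$ maps $B$ injectively to a set whose differences lie in $A_0$.
\end{proof}

We quote a theorem of Frankl and R\"odl \cite[Theorem 1.10]{FR}. \emph{If $d$ is even and $\eta n<d<(1-\eta)n$, then a subset of $\{0,1\}^n$ with no two points at Hamming distance $d$ has density at most $e^{-c(\eta)n}$, where $c(\eta)>0$.}

Suppose that $e_1,\dots,e_n$ have distinct subset sums. Let $A(d)$ consist of $0$ and the sums $\sum y_ie_i$, where $y\in\{0,\pm1\}^n$ has exactly $d$ nonzero entries. Averaging over the translates of the cube of subset sums gives, for $d$ as above,
\begin{equation}\label{fr}
\delta(A(d))\le e^{-c(\eta)n}.
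\end{equation}

For lower bounds we use Charikar's polynomial \cite{Ch}. Let $h$ be positive definite with $h(0)=1$, and suppose $h=-\beta<0$ on $A\setminus\{0\}$. For even $t\ge2$ the positive definite function $h^t+t\beta^{t-1}h+(t-1)\beta^t$ is nonnegative by convexity, and it vanishes on $A\setminus\{0\}$. Hence
\begin{equation}\label{char}
\lambda^-(A)\ge\frac{t-1}{2t}\,\beta^t.
\end{equation}

\begin{Lemma}\label{base}
For every prime $p$ and $n\ge n_0$ there is a standard $A_0\subset\Z_p^n$ with $\lambda^-(A_0)\ge1/64$ and $\delta(A_0)\le e^{-c_2n}$. Here $n_0$ and $c_2>0$ are absolute.
\end{Lemma}

\begin{proof}
Take the standard basis, an even $d\in[5n/6,6n/7]$ and $A_0=A(d)$. The function $h(y)=\frac1n\sum_i\cos(2\pi\lfloor p/2\rfloor y_i/p)$ is constant on $A_0\setminus\{0\}$, with value at most $1-3d/(2n)\le-1/4$. Apply \eqref{fr}, and \eqref{char} with $t=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}(c)]
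Fix an even $t>1/\eps$ and a small $\eta>0$. Let $b=2\lceil L/\eta\rceil$ and $n=\lfloor L/\log3b\rfloor$. Take $n$ elements that are $b$-free, and an even $d$ with $(1-2\eta)n\le d<(1-\eta)n$. Apply Lemma \ref{digits}(a) to $f_0(y)=\frac1n\sum_i(-1)^{y_i}$. On $A(d)\setminus\{0\}$ the resulting function equals $-\beta$, where
\[ \beta=(2d/n-1)(1-1/b)^d\ge1-5\eta. \]
For small $\eta$, \eqref{char} gives $\lambda^-(A(d))>1/2-\eps$. The bound for $\delta$ is \eqref{fr}, since $n\sim L/\log L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
A group of large order contains either a large cyclic subgroup or a subgroup $\Z_p^n$ with large $n$. Use Theorem \ref{cyclic}(c) or Lemma \ref{base} in that subgroup. The values of $\delta$ and $\lambda^-$ do not depend on the ambient group \cite[Theorem 2.2]{MR}.
\end{proof}

\section{Extensions}\label{secext}

Here we prove Theorem \ref{main}(a). Say that $G$ has \emph{type $(k,\mu)$} if it contains a standard set with $\Delta\le k$ and $\lambda^-\ge\mu$. By \eqref{dual}, this is equivalent to containing one with $\Df\le k$ and $\lambda^+\le1/(\mu q)$.

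\begin{Lemma}\label{ext}
If $H$ has type $(k_1,\mu_1)$ and $G/H$ has type $(k_2,\mu_2)$, then $G$ has type $(k_1k_2,\mu_1\mu_2)$.
\end{Lemma}

\begin{proof}
Let $A_1\subset H$ and $A_2\subset G/H$ be the given sets, and let $A$ be the union of $A_1$ and the nonzero cosets in $A_2$. A set avoiding $A$ meets at most $k_2$ cosets, each in at most $k_1$ points. By \cite[Theorem 7.2]{MR},
\[ \lambda^-(A)\ge\lambda^-(A\cap H)\,\lambda^-(A/H)\ge\mu_1\mu_2.\qedhere \]
\end{proof}

The next lemma is a linear version of Feige's randomized product \cite{Fe}. Counting only independent tuples is an idea of Zyablov and Pinsker \cite{ZP}.

\begin{Lemma}\label{elem}
For every prime $p$ and $\eps>0$ there is a $k$ such that every group $\Z_p^m$ has type $(k,q^{-\eps}/64)$.
\end{Lemma}

\begin{proof}
Let $\eta=64^{-1/\eps}/2$. Take $A_0\subset\Z_p^n$ from Lemma \ref{base} with $\delta(A_0)\le\eta$. Put $r=p^n$ and $s=\lfloor L/\log(1/(2\eta))\rfloor+1$, and choose $s$ independent uniform linear maps $\pi_i:\Z_p^m\to\Z_p^n$.

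The images of $r$ linearly independent elements under $\pi_i$ are independent and uniform. There are at most $2^r$ sets avoiding $A_0$, so these images lie in such a set with probability at most $(2\eta)^r$. Since $q^r(2\eta)^{rs}<1$, we can choose the maps so that no independent $r$-tuple has this property for all $i$. The set $A$ of Lemma \ref{pull} then satisfies $\Delta(A)\le p^r$ and $\lambda^-(A)\ge64^{-s}\ge q^{-\eps}/64$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\eps<1$. Choose a prime $p$ and then an integer $P$ so large that
\[ \lfloor\log u/\log3p\rfloor\log p\ge(1-\eps)\log u\qquad\text{for all }u\ge P. \]
Write $G=G_1\times G_2$, where $G_1$ is a product of cyclic groups of order at least $P$, and $G_2$ is a product of smaller ones.

Working in each cyclic factor, we find $m$ elements of $G_1$ that are $p$-free, with $p^m\ge|G_1|^{1-\eps}$. By Lemmas \ref{elem} and \ref{digits}(b), $G_1$ contains a set with $\Df\le k$ and $\lambda^+\le64|G_1|^{-1+2\eps}$. So $G_1$ has type $(k,|G_1|^{-2\eps}/64)$.

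The exponent of $G_2$ divides $P!$. Hence $G_2$ has a series of length at most $\log_2P!$ whose factors are elementary Abelian, for primes below $P$. Lemmas \ref{ext} and \ref{elem} now show that $G$ has type $(C,q^{-2\eps}/C)$ with $C=C(\eps)$. For large $q$ this is the assertion, with $3\eps$ in place of $\eps$.
\end{proof}

\section{Cyclic groups}

Part (c) of Theorem \ref{cyclic} has already been proved. We turn to the other two.

\begin{proof}[Proof of Theorem \ref{cyclic}(a)]
Take a prime $p$ with $q^{1/3}/6\le p\le q^{1/3}/3$. Following \cite{Ko}, put
\[ A_0=\{0\}\cup\{(xy,xy^2,xy^3):p/3<x<2p/3,\ y\ne0\}\subset\Z_p^3. \]
Up to three vectors $(y,y^2,y^3)$ with distinct nonzero $y$ are linearly independent, and a sum of one or three admissible $x$ is nonzero modulo $p$. So no three nonzero elements of $A_0$ add up to $0$, which means $\Df(A_0)=2$.

Let $w(x)=\max(0,1-6|x/p-1/2|)$ for $0\le x<p$. It is sampled from a translate of a positive definite function of height $1$ on the circle, so $\sum_u|\hat w(u)|\le p$. Give $(xy,xy^2,xy^3)$ the weight $w(x)$, and give $0$ the weight $3p$. This defines $f\in\iS^+(A_0)$ with
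\[ \hat f(a)=3p+\sum_{y\ne0}\hat w(a_1y+a_2y^2+a_3y^3). \]
For $a\ne0$ the polynomial takes each value at most three times, so $\hat f(a)\ge0$. Also $\hat f(0)\gg p^2$. Thus $\lambda^+(A_0)\ll1/p$, and Lemma \ref{digits}(b) carries the example to $\Z_q$.

The matching lower bound is the usual count of triangles. Let $\df(A)=1/2$, and let $f\in\iS^+(A)$ be positive definite with $f(0)=1$. No three nonzero elements of $A$ add up to $0$, so $\sum_\gamma(\hat f(\gamma)-1)^3=0$. Every term is at least $-1$, whence $\hat f(\1)\le1+q^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}(b)]
Let $\eps<1$, $b=\lceil8/\eps\rceil$ and $n=\lfloor L/\log3b\rfloor$. Take characters $\gamma_1,\dots,\gamma_n$ that are $b$-free in the dual group. Put $S=\sum\re\gamma_i$ and $A=\{0\}\cup\{S<-(1-\eps)n\}$. The function $S+(1-\eps)n$ shows that $\lambda^\pm(A)\ge(1-\eps)/(2-\eps)>1/2-\eps$.

Let $h\in\iS(A')$ be positive definite with $h(0)=1$. We have to bound $\M h$. Define
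\[ P_z=\prod_{i=1}^n\sum_{|k|<b}(1-|k|/b)z^{|k|}\gamma_i^k,\qquad U(z)=\M(hP_z). \]
The characters in the expansion of $P_z$ are distinct, and $\sum_\gamma\hat h(\gamma)=q$. So the polynomial $U$ satisfies $|U|\le1$ on the unit disc, and $U(0)=\M h$.

For real $z\in[-1,1]$, each factor of $P_z$ is a convolution of a Fej\'er and a Poisson kernel, so $P_z\ge0$. For $z\in I=[-1,-1+1/b]$, freeness gives
\[ \M\Bigl(P_z\prod_i(2+\re\gamma_i)\Bigr)=\bigl(2+(1-1/b)z\bigr)^n\le e^{2n/b}. \]
Since $1+u\ge e^{u/2}$ on $[0,2]$, we have $\prod(2+\re\gamma_i)\ge e^{(n+S)/2}\ge e^{\eps n/2}$ on $A'$. As $|h|\le1$ and $h$ vanishes off $A'$, it follows that $|U|\le e^{-\eps n/4}$ on $I$.

Let $\omega=\omega(\eps)>0$ be the harmonic measure of $I$ at $0$ in the disc slit along $I$. The two-constants theorem gives $U(0)\le e^{-\omega\eps n/4}\le q^{-c}$.
\end{proof}

\section{Dyadic groups}

We prove Theorem \ref{dyadic} by pulling back the set of Lemma \ref{base} along boundedly many linear maps. The next lemma is a variant of the linear condenser of Li and Zhong \cite{LZ}; we include a proof of the form we need.

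It rests on the polynomial Freiman--Ruzsa theorem \cite{GGMT}: \emph{if $X\subset\Z_2^n$ and $|X+X|\le K|X|$, then $X$ is covered by $2K^{12}$ cosets of a subspace of size at most $|X|$.} The \emph{rate} of a set $B\subset\Z_2^n$ is $(\log_2|B|)/n$.

\begin{Lemma}\label{cond}
For every small $\eps>0$ there are $\eta>0$ and $J$ such that, for large $n$, some $J$ linear maps $\Z_2^{2n}\to\Z_2^n$ have the following property. Every set of rate $a$ has an image of rate at least $a$, and one of rate at least $a+\eta$ if $\eps\le a\le1-\eps$.
\end{Lemma}

\begin{proof}
Let $W\subset\Z_2^n$ be a subspace of dimension $k\in[\eps n/2,(1-\eps/2)n]$, and put $s=\lfloor\eps^2n/16\rfloor$. A random invertible matrix $T$ maps some subspace of codimension $s$ in $W$ into $W$ with probability at most
\[ 2^{sk}\,2^{-(n-k)(k-s)}\le2^{-\eps^2n^2/8}. \]
There are at most $2^{n^2}$ subspaces. So there are invertible $T_1,\dots,T_d$, with $d=d(\eps)$, such that every such $W$ satisfies
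\begin{equation}\label{expand}
\dim(W\cap T_i^{-1}W)<\dim W-s\qquad\text{for some }i.
\end{equation}
Let $T_0$ be the identity. Our maps send $(x,y)$ to $x$, to $y$, and to $x+T_iy$ for $0\le i\le d$. One of the first two preserves the rate or increases it.

Suppose that $|B|=H^2$, where $H=2^{an}$ and $\eps\le a\le1-\eps$, and that all images of $B$ have size less than $KH$, where $K=2^{\eta n}$. Write $\lesssim$ for an inequality up to a factor $K^{O(1)}$ with an absolute exponent. Call $x$ and $y$ partners if $(x,y)\in B$. Discarding at most half of $B$, we may assume that every $x$ that occurs has at least $H/(2K)$ partners.

Apply the Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.29]{TV} to the sums $x+y$, followed by Ruzsa's triangle inequality. This gives a set of $\gtrsim H$ first coordinates whose sumset has size $\lesssim H$. By \cite{GGMT}, there is a set $X$ of $\gtrsim H$ first coordinates lying in one coset of a subspace $W$ with $H\lesssim|W|\lesssim H$. There are $\gtrsim H^2$ pairs in $B$ with $x\in X$. Hence there is a set $Y$ of $\gtrsim H$ elements, each with $\gtrsim H$ partners in $X$.

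Each $y\in Y$ produces $\gtrsim H$ values of $x+T_iy$ in the coset $X+T_iy+W$. There are fewer than $KH$ such values altogether, so $T_iY$ meets $\lesssim1$ cosets of $W$. This holds for $i=0$ as well, so $Y$ meets $\lesssim1$ cosets of $W\cap T_i^{-1}W$. Therefore $|W|\lesssim|W\cap T_i^{-1}W|$ for every $i$. For small $\eta$ this contradicts \eqref{expand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyadic}]
We may assume $\eps<c_2$. Put $t=\lceil1/\eta\rceil$ and $n=\lceil m/2^t\rceil$, and embed $\Z_2^m$ in $\Z_2^{2^tn}$. For large $m$, a set $B\subset\Z_2^m$ with $|B|\ge q^{2\eps}$ has rate at least $\eps$ there. Applying Lemma \ref{cond} $t$ times, we obtain $J^t$ linear maps to $\Z_2^n$ such that every such $B$ has an image of rate greater than $1-\eps$. This image is too large to avoid the set $A_0$ of Lemma \ref{base}. So Lemma \ref{pull} gives a set $A$ with $\Delta(A)<q^{2\eps}$ and $\lambda^-(A)\ge64^{-J^t}$.
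\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} 1 (1994), R12.

\bibitem{BB} P. Balister, B. Bollob\'as, M. Campos, S. Griffiths, E. Hurley, R. Morris, J. Sahasrabudhe, M. Tiba, Upper bounds for multicolour Ramsey numbers, arXiv:2410.17197.

\bibitem{Ba} I. Balla, Orthonormal representations, vector chromatic number, and extension complexity, arXiv:2310.17482.

\bibitem{Bo} J. Bourgain, Ruzsa's problem on sets of recurrence, \emph{Israel J. Math.} 59 (1987), 150--166.

\bibitem{Ch} M. Charikar, On semidefinite programming relaxations for graph coloring and vertex cover, \emph{Proc. SODA} (2002), 616--620.

\bibitem{Fa} S. Farhangi, Sharp $s$-nice recurrence without the van der Corput property, arXiv:2611.28496.

\bibitem{Fe} U. Feige, Randomized graph products, chromatic numbers, and the Lov\'asz $\vartheta$-function, \emph{Combinatorica} 17 (1997), 79--90.

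\bibitem{FLS} U. Feige, M. Langberg, G. Schechtman, Graphs with tiny vector chromatic numbers and huge chromatic numbers, \emph{SIAM J. Comput.} 33 (2004), 1338--1368.

\bibitem{FR} P. Frankl, V. R\"odl, Forbidden intersections, \emph{Trans. Amer. Math. Soc.} 300 (1987), 259--286.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, T. Tao, On a conjecture of Marton, \emph{Ann. of Math.} 201 (2025), 515--549.

\bibitem{KG} J. Kleinberg, M. X. Goemans, The Lov\'asz theta function and a semidefinite programming relaxation of vertex cover, \emph{SIAM J. Discrete Math.} 11 (1998), 196--204.

\bibitem{Ko} S. Kopparty, Cayley graphs, lecture notes, Rutgers University, 2011.

\bibitem{LZ} X. Li, Y. Zhong, Explicit directional affine extractors and improved hardness for linear branching programs, arXiv:2304.11495.

\bibitem{MR} M. Matolcsi, I. Z. Ruzsa, Difference sets and positive exponential sums I. General properties, \emph{J. Fourier Anal. Appl.} 20 (2014), 17--41. Numbering as in arXiv:1207.1781.

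\bibitem{NT} I. Narang, Y. Tang, Schrijver number quasi-tensorization and multicolor Ramsey bounds via robust OR polynomials, arXiv:2607.25023.

\bibitem{TV} T. Tao, V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{ZP} V. V. Zyablov, M. S. Pinsker, List concatenated decoding, \emph{Probl. Peredachi Inf.} 17 (1981), no.~4, 29--33.

\end{thebibliography}

\end{document}
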